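\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pm}{\mathcal{P}^m}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ps}{\partial_s}
\newcommand{\pz}{\partial_z}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Piecewise Smooth SQG Fronts]{Local Well-posedness of Piecewise Smooth SQG Fronts}
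\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a piecewise smooth temperature with a jump across a smooth closed curve evolves as a sharp front under the inviscid surface quasi-geostrophic (SQG) equation if and only if it is constant along each side of the curve. For such data, the equation is locally well-posed in a class of conormal functions, with no condition on the size or sign of the temperature gradient.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for the SQG equation on $\R^2$,
\begin{equation}\label{sqg}
\theta_t+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp I\theta,\qquad I\theta(x)=\int_{\R^2}\frac{\theta(y)}{|x-y|}\diff y,\qquad \theta(x,0)=\theta_0(x),
\end{equation}
when $\theta_0$ has a jump across a curve and is allowed to vary on both sides of it. The problem is locally well-posed for smooth data \cite{CMT} and for piecewise constant data \cite{CS,CCG,Gan,GNP,Rod}. For the two-dimensional Euler equation, Chemin's theorem on striated regularity \cite{Che} also covers general piecewise smooth data. As far as we know, the corresponding question for \eqref{sqg}, whose velocity is unbounded at a jump, has remained open. We determine which piecewise smooth data evolve as sharp fronts, and prove local well-posedness for all of them.

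We first fix some notation. We identify $\R^2$ with $\mathbb{C}$, so that $\nabla^\perp=i\nabla$, and a dot denotes the real inner product. A \emph{solution} is a bounded function $\theta\in C([0,T];L^2)$ with bounded support that satisfies $\theta_t+\operatorname{div}(u\theta)=0$ in the sense of distributions. A front is a simple closed curve $\Gamma_t=\gamma(\T,t)$, where $\T=\R/2\pi\mathbb{Z}$ and $\gamma'=\ps\gamma\neq0$. It encloses a bounded domain $\Omega_t$. We orient it clockwise, so that $\n=i\gamma'/|\gamma'|$ is the outward normal.

\begin{definition}\label{def}
(a) A solution is a \emph{front solution} if there is a front $\gamma\in C^1([0,T];C^3(\T))$ such that $\theta$ is uniformly continuous in $(x,t)$ on each side of the front, and $\theta(\gamma(s,t)+z\n(s,t),t)$ is Lipschitz in $s$, uniformly in $t$ and in small $z\ne 0$. We write $\theta^\pm(s,t)$ for its limits as $z\to0^\pm$.

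(b) A function $\theta_*\one_\Omega+\vt$ is \emph{admissible} if $\theta_*\ne0$ is a constant, $\Gamma=\partial\Omega$ is a smooth front, $\vt$ is a compactly supported Lipschitz function equal to a constant $c$ on $\Gamma$, and $X_1\cdots X_n\nabla\vt$ is bounded on $\R^2\setminus\Gamma$ for all $n$ and all smooth vector fields $X_j$ tangent to $\Gamma$.

(c) A solution $\theta=\theta_*\one_{\Omega_t}+\vt$ is \emph{regular} if $\gamma\in C^1([0,T];C^\infty(\T))$, the function $\vt$ is continuous, and $\theta(\cdot,t)$ is admissible, with $\theta_*$, $c$ and the bounds in (b) independent of $t$ for bounded families of vector fields.
\end{definition}

Every regular solution is a front solution. We measure the distance between two regular solutions with the same jump $\theta_*$ by
\[
\D(t)=\|\operatorname{dist}(\cdot,\Gamma^2_t)\|_{L^2(\Gamma^1_t)}+\|\operatorname{dist}(\cdot,\Gamma^1_t)\|_{L^2(\Gamma^2_t)}+\|\vt^2(t)-\vt^1(t)\|_{L^2}.
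\]

Our main results are the following two theorems.

\begin{theorem}\label{lwp}
If $\theta_0=\theta_*\one_{\Omega_0}+\vt_0$ is admissible, then \eqref{sqg} has a unique regular solution on an interval $[0,T]$. The time $T>0$ depends only on $\theta_*$, $\Gamma_0$, a ball containing the support of $\vt_0$, and finitely many of the bounds in Definition~\ref{def}(b). Any two regular solutions with the same jump satisfy
\begin{equation}\label{stab}
\D(t)\le C\,\D(0)\qquad\text{for all $t\in[0,T]$},
\end{equation}
where $C$ depends on $T$, $\theta_*$, the supports, the chord-arc constants of the fronts, and finitely many of the bounds in Definition~\ref{def}(c).
\end{theorem}

\begin{theorem}\label{nec}
If $\theta$ is a front solution and $\theta^+(\cdot,0)\not\equiv\theta^-(\cdot,0)$, then $\theta^+(\cdot,0)$ and $\theta^-(\cdot,0)$ are constant.
\end{theorem}

A piecewise smooth function with distinct constant traces is admissible, so the theorems combine as follows.

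\begin{corollary}
Suppose that $\theta_0$ is compactly supported, is smooth up to the boundary on each side of a smooth front $\Gamma_0$, and is discontinuous somewhere on $\Gamma_0$. Then \eqref{sqg} has a front solution on some time interval if and only if both traces of $\theta_0$ on $\Gamma_0$ are constant.
\end{corollary}

For example, if $g\in C_c^\infty$, then $\one_{\Omega_0}+g$ evolves as a front exactly when $g$ is constant on $\Gamma_0$. Weak solutions exist for all of these data \cite{Res}, and Theorem~\ref{nec} says that otherwise they leave the class of front solutions at once. The uniqueness in Theorem~\ref{lwp} is among regular solutions, and we have not tried to minimize the number of derivatives on which $T$ depends.

The obstacle to Theorem~\ref{lwp} is that the front and the background $\vt$ each force the other with a loss of half a derivative. We recover the loss from the logarithmic shear next to the front, by means of a weighted energy
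\begin{equation}\label{energy}
E_m=\|\gamma\|_{L^2}^2+\|\ps^m\gamma\|_{L^2}^2+\sum_{|\alpha|\le m}\br{GZ^\alpha\Theta,Z^\alpha\Theta}.
\end{equation}
Here $\Theta$ is the background in coordinates that move with the front, and the $Z^\alpha$ are conormal derivatives. The weight $G$ is a bounded positive operator whose commutator with the shear controls half a tangential derivative of certain averages of $Z^\alpha\Theta$ across the front. The dangerous terms involve only such averages.

Section~\ref{sec-fronts} discusses earlier work and the linearized problem. In Section~\ref{sec-calc} we estimate multipliers and layer potentials in conormal spaces, and in Section~\ref{sec-dec} we use these estimates to decompose the equation. The \emph{a priori} estimate is Proposition~\ref{apriori} in Section~\ref{sec-energy}. Theorem~\ref{lwp} is proved in Section~\ref{sec-wp}, and Theorem~\ref{nec} in Section~\ref{sec-nec}.

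\section{Fronts with variable temperature}\label{sec-fronts}

The SQG equation describes the surface temperature of a rapidly rotating, stratified fluid \cite{CMT,HPGS}. For piecewise constant temperatures it reduces to an equation for the front alone. Rodrigo \cite{Rod} solved this equation locally for $C^\infty$ periodic graphs. Gancedo \cite{Gan} constructed closed $H^3$ fronts, and C\'ordoba, C\'ordoba and Gancedo \cite{CCG} proved their uniqueness. The regularity was lowered to $H^{2+s}$, $s>0$, in \cite{GNP} and to $H^2$ in \cite{CS}. For graphs over the line, see \cite{AA,HSZ}. Fefferman and Rodrigo \cite{FR} constructed almost-sharp fronts, which are continuous, under an analyticity assumption.

The closest results for rough data that are not piecewise constant concern the generalized equations with kernel $|x|^{-p}$, $0<p<1$, whose velocity is bounded. Zlato\v{s} \cite{Zla} and Jeong, Kim and Yao \cite{JKY} proved local well-posedness on a half-plane for $p\le1/2$, for data that need not vanish on the boundary. After odd reflection, these solutions jump across a fixed straight line. The problem is ill-posed in the spaces of \cite{Zla} when $p>1/2$. Jeon and Zlato\v{s} \cite{JZ} treat continuous solutions with regular level sets for $p<1$. None of these results applies to the SQG kernel $p=1$.

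The following formal picture is not used in the proofs. Let $(s,z)$ be Cartesian coordinates, and consider the shear flow $\theta=\one_{\{z<0\}}+\vt(z)$. Up to a bounded term, its velocity is $-2\log|z|$, which carries a function $g(s,z)$ to $g(s+2t\log|z|,z)$. This motion preserves bounds for the derivatives $\ps$ and $z\pz$, but it destroys the traces of $g$ on $z=0$ unless they are constant. That is the reason for Theorem~\ref{nec}.

Now displace the front by $\eta(s,t)$ and perturb $\vt$ by $f(s,z,t)$. If we omit transport by bounded velocities, the linearized equations are
\begin{equation}\label{lin}
\eta_t+2\log|\ps|\,\eta_s=\ps (If)\big|_{z=0},\qquad f_t-2\log|z|\,f_s=-\vt'(z)\,\ps\big(2K_0(|z\ps|)\eta+If\big),
\end{equation}
where $K_0$ is the modified Bessel function. A mode of $\eta$ with frequency $k$ travels with the fluid in a critical layer $|z|\sim1/|k|$. There it forces $f$ with a term whose $L^2$ norm is $|k|^{1/2}$, and by duality the same loss occurs in the first equation. A direct estimate therefore allows growth like $\exp(C|k|^{1/2}t)$.

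In the variable $\sigma=\log|z|$, however, the second equation is a kinetic transport equation with velocity variable $\sigma$, and velocity averages gain half a derivative. We obtain this gain from a multiplier with a positive commutator. This method for averaging lemmas is developed in \cite{AL,JLT}, and it is related to the weights of Doi \cite{Doi} and Alinhac \cite{Ali}. Han-Kwan and Rousset \cite{HR} used averaging to recover a lost derivative in a singular Vlasov equation. We also use the constant-speed parametrization of \cite{Gan}, a smoothing change of coordinates as in \cite{Lan}, and the combination of $L^2$ and $L^\infty$ conormal norms from \cite{MR}.

\section{Conormal calculus}\label{sec-calc}

The symmetries $\theta\mapsto a\theta(x,at)$, with $a>0$, and $\theta\mapsto-\theta(\bar x,t)$ allow us to take $\theta_*=1$ in the proof of Theorem~\ref{lwp}.

Let $\gamma_0$ be a constant-speed parametrization of $\Gamma_0$. Choose $0<z_0<1/4$ so that $x=\gamma_0(s)+iz\gamma_0'(s)$ defines coordinates $(s,z)$ on the collar $|z|\le5z_0$, and let $\Sigma=\{|z|\le z_0\}$. Let $B$ be a ball that contains the unit neighborhoods of the collar and of the support of $\vt_0$. Norms of functions of $x$ are taken over $B$, and functions defined only on $\Sigma$ are measured on $\Sigma$. The inner product $\br{\cdot,\cdot}$ of $L^2(B)$ is taken with respect to a smooth positive measure that equals $\mathrm{d}s\diff z$ on $\Sigma$.

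Fix an even function $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and let $\chi_a(z)=\chi(z/a)$. We use the vector fields
\[
Z_1=\chi_{2z_0}\ps,\qquad Z_2=\chi_{2z_0}z\pz,\qquad Z_3=(1-\chi_{z_0})\partial_{x_1},\qquad Z_4=(1-\chi_{z_0})\partial_{x_2}.
\]
On $\Sigma$ they reduce to the commuting fields $\ps$ and $z\pz$, and outside $\Sigma$ they span all directions. We write $Z^\alpha$ for a product of $|\alpha|$ of them, and set
\[
\|f\|_{H^m_Z}=\sum_{|\alpha|\le m}\|Z^\alpha f\|_{L^2},\qquad \|f\|_{W^n_Z}=\sum_{|\alpha|\le n}\|Z^\alpha f\|_{L^\infty}.
\]

Terms that lose half a derivative are measured by the norms
\begin{gather*}
\|g\|_*^2=\int_{0<|z|<z_0}\Big(\|g\|^2_{H^{-1/2}(\T)}+\|z\pz g\|^2_{H^{-1/2}(\T)}+\|zg\|^2_{L^2(\T)}\Big)\diff z,\\
\|g\|_{\X}=\inf\big\{\|g_1\|_{L^2}+\|g_2\|_*: g=g_1+\one_\Sigma g_2\big\},\qquad
\|g\|_{\Pm}=\|g\|_{H^{m-1}_Z}+\sum_{|\alpha|=m}\|Z^\alpha g\|_{\X}.
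\end{gather*}
The dual norm is $\|f\|_{\X'}=\sup\{\br{f,g}:g\in L^2,\ \|g\|_\X\le1\}$. Lipschitz functions are multipliers of $H^{-1/2}(\T)$, so
\begin{equation}\label{mult}
\|ag\|_\X\ls\|a\|_{W_Z^2}\|g\|_\X.
\end{equation}
Below, $D=-i\ps$ has symbol $k$, and $L=\log\br{D}$, where $\br k=(1+k^2)^{1/2}$. Integrals in $h$ are over $[-\pi,\pi]$, the fields $Z_j$ act at fixed $h$, and
\[
r=(h^2+z^2)^{1/2}.
\]
We often use the fact that $\int r^{-1}\diff h\ls\log(1/|z|)$ is square-integrable in $z$.

\begin{lemma}\label{lem-mult}
Let $g\in L^2(\T)$.

\textup{(a)} If $p(k,z)$ satisfies $|p|+|z\pz p|\ls\min(\br k,|z|^{-1})$, then $\|p(D,z)g\|_*\ls\|g\|_{L^2}$.

\textup{(b)} If $p(k,h,z)$ satisfies $|p|+|z\pz p|\ls\min(\br k,r^{-1})$, and $a(s,h,z)$ is bounded in $W^2_Z$ uniformly in $h$, then
\[
\Big\|\int a\,p(D,h,z)g\,\frac{\mathrm{d}h}{r}\Big\|_*\ls\|g\|_{L^2}.
\]
\end{lemma}

\begin{proof}
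Let $\Lambda(\tau)^2=\sum_k\min(\br k,\tau^{-1})^2\br k^{-1}|\hat g(k)|^2$. Then $\Lambda$ is nonincreasing and $\|\Lambda\|_{L^2(0,\infty)}\ls\|g\|_{L^2}$. In case (a), the two $H^{-1/2}$ norms in the definition of $\|\cdot\|_*$ are $O(\Lambda(|z|))$. In case (b), they are bounded by a multiple of
\[
\int\Lambda(r)\frac{\mathrm{d}h}{r}\ls\int_{|z|/2}^\infty\Lambda(\tau)\frac{\mathrm{d}\tau}{\tau},
\]
and we apply Hardy's inequality. The third norm is $O(\|g\|_{L^2})$ for each $z$, since $|z|\int r^{-2}\diff h\le\pi$.
\end{proof}

Applying part (a) to the symbols $k(z\pz)^jp$, we get
\begin{equation}\label{poisson}
\|p(D,z)g\|_{\Pm}\ls\|g\|_{H^{m-1}}\qquad\text{if }|(z\pz)^jp|\ls_j\min(1,|kz|^{-1})\text{ for all }j\ge0.
\end{equation}
Fix a real function $\phi\in C_c^\infty(-1,1)$ with $\phi(\xi)=1-\xi$ near $\xi=0$, and define
\[
\kappa(k,z)=\int\chi(h)e^{ikh}\frac{\mathrm{d}h}{r},\qquad q(k,z)=\kappa(k,z)+2\log(\br k|z|)\,\phi(kz).
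\]

\begin{lemma}\label{lem-kappa}
We have $\|\kappa(D,z)g'\|_*\ls\|g\|_{L^2}$ and $\|q(D,z)g\|_{\Pm}\ls\|g\|_{H^{m-1}}$.
\end{lemma}

\begin{proof}
The function $(z\pz)^jr^{-1}$ is homogeneous of degree $-1$, so one integration by parts in $h$ gives $|(z\pz)^j\kappa|\ls|kz|^{-1}$. If $j\ge1$, this function is $O(z^2r^{-3})$, so we also have $|(z\pz)^j\kappa|\ls1$.

For $|kz|\le1$, split the integral for $\kappa$ at $|h|=1/\br k$. The outer part is $O(1)$, by an integration by parts if $k\neq 0$. Replacing $e^{ikh}$ by $1$ in the inner part costs $O(1)$. Hence $\kappa=-2\log(\br k|z|)+O(1)$. Since $1-\phi(kz)=O(|kz|)$, the symbol $q$ satisfies the condition in \eqref{poisson}. Moreover, $|\kappa|+|z\pz\kappa|\ls\log(1+|kz|^{-1})$ for $k\ne0$. The first estimate follows from Plancherel's theorem, because $\log(1+1/\tau)\in L^2(0,\infty)$ and $|kz\kappa|\ls1$.
\end{proof}

Next, let $\gamma$ be a smooth curve with constant speed $|\gamma'|=\ell$, and define
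\[
\Phi(x)=x+\chi_{z_0}(z)\,\phi(zD)(\gamma-\gamma_0)(s).
\]
We always assume that
\begin{equation}\label{close}
\|\gamma-\gamma_0\|_{H^3}\le c_0,
\end{equation}
where $c_0=c_0(\Gamma_0)$ is so small that $|\nabla\Phi-\mathrm{Id}|\le1/2$. Then $\Phi$ is a diffeomorphism of $\R^2$ that maps $\Gamma_0$ to $\Gamma$. Outside $\Sigma$ it involves only finitely many Fourier modes of $\gamma$, so all of its derivatives are bounded there. On $\Sigma$,
\[
\Phi=\phi(zD)\gamma+\Phi^\flat,\qquad \Phi^\flat=\gamma_0+iz\gamma_0'-\phi(zD)\gamma_0.
\]
The fixed smooth function $\Phi^\flat$ vanishes to infinite order at $z=0$. Its contributions below, such as $\Phi^\flat/(h-iz)$ and $\Phi_s^\flat\log|z|$, are smooth, and we do not display them. Since $\Phi_z=i\gamma'$ at $z=0$, the Jacobian $J=i\Phi_s\cdot\Phi_z$ satisfies $J(s,0)=\ell^2$.

Let $\rho$ be a smooth function that equals $z$ near $\Sigma$, vanishes only on $\Gamma_0$, and is locally constant outside the collar. For an admissible function $\one_\Omega+\vt$ with front $\gamma$ and compact support in $B$, we set
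\[
\Theta=\vt\circ\Phi,\qquad F=\frac{\Theta-c}{\rho}.
\]
On $\Sigma$ we have $F=\int_0^1\Theta_z(s,\tau z)\diff\tau$ and $\Theta_z=F+Z_2F$. Admissibility is therefore equivalent to $F\in W^n_Z$ for all $n$, and $\|\nabla\Theta\|_{W^{n-1}_Z}\ls\|F\|_{W^n_Z}$. For an integer $m\ge63$, we define $n_m=\lfloor m/2\rfloor+4$ and
\[
M_m=\|\gamma\|_{H^{m-1}}+\|\Theta\|_{H^{m-1}_Z}+\|F\|_{W_Z^{n_m}},\qquad N_m=1+\|\gamma\|_{H^m}+\|\Theta\|_{H^m_Z}.
\]

\emph{Unless stated otherwise, implicit constants depend only on $\Gamma_0$, $B$, $c$, $m$ and an upper bound for $M_m$.} When at most $m+1$ derivatives are distributed over a product or a composition, at most one factor receives more than $(m+1)/2$ of them. We call the other factors \emph{low}, and bound them in $L^\infty$ or $W^2_Z$ by means of $M_m$. This is why our estimates are linear in $N_m$.

For $(s,z)\in\Sigma$, we write
\begin{equation}\label{kernel}
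\frac1{|\Phi(s,z)-\gamma(s+h)|}=\frac{\chi(h)}{\ell r}+\frac Qr,\qquad Q=\frac1{|\Delta|}-\frac{\chi(h)}{\ell},\qquad\Delta=\frac{\gamma(s+h)-\Phi(s,z)}{h-iz}.
\end{equation}
Since $\Phi$ is bi-Lipschitz, $|\Delta|$ is bounded above and below. The kernel $Q/r$ is periodic in $h$.

\begin{lemma}\label{lem-Delta}
\textup{(a)} If $|\alpha|\le m-4$, then $Z^\alpha\Delta$ and $Z^\alpha Q$ are bounded and Lipschitz in $(h,z)$, and $Z^\alpha Q=O(r)$.

\textup{(b)} If $|\alpha|\le m-1$, then $\|Z^\alpha\Delta\|_{L^2(\T)}\ls N_m$. If $|\alpha|=m$, then $Z^\alpha\Delta=p(D,h,z)g$, with $p$ as in Lemma~\ref{lem-mult}(b) and $\|g\|_{L^2}\ls N_m$.

\textup{(c)} We have $\|\nabla\Phi\|_{\Pm}\ls N_m$, and $\|Z^\alpha\Phi\|_{H^{1/2}(B)}\ls N_m$ for $|\alpha|\le m$.
\end{lemma}

\begin{proof}
The function $\Delta$ is obtained from $\gamma$ by the multiplier $kP(kh,kz)$, where
\[
P(h,z)=\frac{e^{ih}-\phi(z)}{h-iz}.
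\]
The numerator is $i(h-iz)$ plus a smooth function that vanishes to second order at the origin. Hence $(z\pz)^jP$ is Lipschitz and $O(\min(1,r^{-1}))$. Its value at the origin is $i$ if $j=0$, and zero if $j\ge1$. This gives (b) and the first part of (a). At $r=0$, the function $Z^\alpha Q$ vanishes if $Z^\alpha$ contains $z\pz$, and otherwise it is an $s$-derivative of $|\gamma'|^{-1}-\ell^{-1}=0$. This completes (a).

The first bound in (c) follows from \eqref{poisson}. For $\phi_1\in C_c^\infty$, Plancherel's theorem shows that $g\mapsto\phi_1(zD)g$ maps $H^{-1/2}(\T)$ to $L^2$ and $H^{1/2}(\T)$ to $H^1$ on the collar. It therefore maps $L^2(\T)$ to $H^{1/2}$, which gives the second bound.
\end{proof}

\begin{lemma}\label{lem-S}
The single layer potential $Sg(s,z)=\int g(s+h)\,|\Phi(s,z)-\gamma(s+h)|^{-1}\diff h$ satisfies, on $\Sigma$,
\[
\|Sg\|_{L^2}+\|z\pz Sg\|_{L^2}+\|S(g')\|_\X+\|\ps Sg\|_\X\ls\|g\|_{L^2(\T)}.
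\]
\end{lemma}

\begin{proof}
The kernels of $S$, $z\pz S$ and $\ps S-S\ps$ are $O(1/r)$, so these operators map $L^2(\T)$ to $L^2(\Sigma)$. By \eqref{kernel},
\[
S(g')=\ell^{-1}\kappa(D,z)g'-\int\partial_h(Q/r)\,g(s+h)\diff h.
\]
The last kernel is $O(1/r)$ by Lemma~\ref{lem-Delta}(a), and Lemma~\ref{lem-kappa} applies to the first term.
\end{proof}

\section{Decomposition of the equation}\label{sec-dec}

The velocity of a regular solution is $u=u_\Omega+w$, where
\[
u_\Omega(x)=\int_\T\frac{\gamma'(s)}{|x-\gamma(s)|}\diff s,\qquad w=I\nabla^\perp\vt.
\]
We write $\delta_hg(s)=g(s+h)-g(s)$ and, for $0\le\epsilon\le1$,
\[
A_\epsilon(\gamma)=\int\frac{\delta_h\gamma'}{(|\delta_h\gamma|^2+\epsilon^2)^{1/2}}\diff h,\qquad \M_\epsilon g=\int\frac{\chi(h)\,\delta_hg}{(\ell^2h^2+\epsilon^2)^{1/2}}\diff h.
\]
The multiplier $\M_\epsilon$ has a real, even symbol. If $\mu=2/\ell$, then $\M_0+\mu L$ has a bounded symbol, by the splitting used in Lemma~\ref{lem-kappa}.

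Away from the front, $\vt_t+u\cdot\nabla\vt=0$. Since $\vt$ is continuous and $u$ has only a logarithmic singularity, this equation also holds in distributions across the front. Thus $\one_{\Omega_t}$ is transported by $u$ as well. We have $\gamma'(s+h)\cdot i\Phi_s=O(r)$, so the flux $(u\circ\Phi)\cdot i\Phi_s$ has a limit as $z\to0$, and we obtain the kinematic condition
\begin{equation}\label{kin}
\gamma_t\cdot i\gamma'=A_0(\gamma)\cdot i\gamma'+\ps(I\vt\circ\gamma).
\end{equation}
It holds in every parametrization. We choose one with $|\gamma'|=\ell(t)$. After a time-dependent shift of $s$, the equations become
\begin{align}
\gamma_t&=A_0(\gamma)+i\nu\gamma'+\lambda\gamma',&\nu&=\ell^{-2}\ps(I\vt\circ\gamma),\qquad\int_\T\lambda\diff s=0,\label{front}\\
\Theta_t&+v\cdot\nabla\Theta=0,& v&=(\nabla\Phi)^{-1}(u\circ\Phi-\Phi_t),\label{bulk}
\end{align}
where $\lambda$ is real. The first lemma is a version of Gancedo's estimate \cite{Gan} with a forcing term.

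\begin{lemma}\label{lem-front}
Let $\gamma$ be a smooth constant-speed solution of $\gamma_t=A_\epsilon(\gamma)+i\nu\gamma'+\lambda\gamma'$, where $\nu$ and $\lambda$ are real and $\lambda$ has mean zero. Let $N=\|\gamma\|_{H^m}+\|\nu\|_{H^{m-1}}$. Then
\begin{gather}
\Big|\int_\T\mathsf{M}\,\ps^{m+1}\gamma\cdot\ps^m\gamma\diff s\Big|\ls\|\mathsf M\|_{C^1}N^2\quad\text{for every real matrix function $\mathsf M(s)$},\label{matrix}\\
\|\gamma_t-\M_\epsilon\gamma'\|_{H^{m-1}}\ls N,\label{gammat}\\
\frac12\frac{\mathrm d}{\mathrm dt}\|\ps^m\gamma\|_{L^2}^2=\int_\T\ps^m\nu\,(i\gamma'\cdot\ps^m\gamma)\diff s+O(N^2).\label{frontE}
\end{gather}
The constants depend only on $m$, on $\|\gamma\|_{H^{m-1}}+\|\nu\|_{H^{m-2}}$, and on the chord-arc constant $\sup|h|/|\delta_h\gamma|$.
\end{lemma}

\begin{proof}
Write $\ell^2\ps^m\gamma=(q_1+iq_2)\gamma'$, so that $q_1=\gamma'\cdot\ps^m\gamma$. Differentiating $|\gamma'|^2=\ell^2$ a total of $m-1$ times gives $\|q_1\|_{H^1}\ls N$. The only terms in \eqref{matrix} that contain $q_2'$ are multiples of $q_2'q_2$ and $q_2'q_1$. An integration by parts therefore proves \eqref{matrix}.

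\textbf{1. Term $A_\epsilon(\gamma)$.} Let $\Delta=\delta_h\gamma/h$. Then $A_\epsilon(\gamma)=\M_\epsilon\gamma'+R_0$, where
\[
R_0=\int\frac{Q_\epsilon}{|h|}\,\delta_h\gamma'\diff h,\qquad Q_\epsilon=\Big(|\Delta|^2+\frac{\epsilon^2}{h^2}\Big)^{-1/2}-\chi(h)\Big(\ell^2+\frac{\epsilon^2}{h^2}\Big)^{-1/2}.
\]
Since
\[
\ell^2-|\Delta|^2=\frac12\int_0^1\!\!\int_0^1|\gamma'(s+\tau h)-\gamma'(s+\tau'h)|^2\diff\tau\diff\tau',
\]
the low $s$-derivatives of $Q_\epsilon/|h|$ are bounded and Lipschitz in $h$, uniformly in $\epsilon$. Next, $\Delta$ differs from both $\gamma'(s)$ and $\gamma'(s+h)$ by $O(h)$, so
\[
\Delta\cdot\ps^m\Delta=\frac{\delta_hq_1}{h}+O\big(|\ps^m\gamma(s)|+|\ps^m\gamma(s+h)|\big).
\]
It follows that $\|Q_\epsilon\|_{H^m(\T)}\ls N$, uniformly in $h$.

We now differentiate $R_0$. If the factor $\delta_h\gamma'$ is low, it is $O(h)$ and cancels $1/|h|$. Otherwise the kernel is low, and we integrate by parts in $h$ in the term containing $\ps^{m+1}\gamma(s+h)$. This gives
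\[
\|R_0\|_{H^{m-1}}+\Big\|\ps^mR_0+\Big(\int\frac{Q_\epsilon}{|h|}\diff h\Big)\ps^{m+1}\gamma\Big\|_{L^2}\ls N.
\]

\textbf{2. Term $\lambda\gamma'$.} The identity $\gamma'\cdot\gamma_t'=\ell\ell_t$ reads
\begin{equation}\label{lambda}
\ell^2\lambda'=\ell\ell_t-\gamma'\cdot\ps A_\epsilon(\gamma)-\nu\,\gamma'\cdot i\gamma'',
\end{equation}
where $\ell_t$ is determined by taking the mean. Since $\gamma'\cdot\gamma''=0$, we have
\[
\gamma'\cdot\M_\epsilon\gamma''=-\int\frac{\chi(h)\,\delta_h\gamma'\cdot\gamma''(s+h)}{(\ell^2h^2+\epsilon^2)^{1/2}}\diff h,
\]
which is $O(N)$ in $H^{m-2}$. Hence $\|\lambda\|_{H^{m-1}}\ls N$, and in the same way $\|\lambda\|_{H^{m-2}}\ls1$. This proves \eqref{gammat}.

\textbf{3. Energy identity.} Up to terms that are $O(N)$ in $L^2$ and terms covered by \eqref{matrix}, the function $\ps^m\gamma_t$ equals $\M_\epsilon\ps^{m+1}\gamma+i\gamma'\ps^m\nu+\gamma'\ps^m\lambda$. We pair it with $\ps^m\gamma$. The first term gives zero, since $\M_\epsilon\ps$ is skew-adjoint, and the third gives $-\int q_1'\,\ps^{m-1}\lambda\diff s=O(N^2)$.
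\end{proof}

The next lemma isolates the loss in the action of the background on the front.

\begin{lemma}\label{lem-nu}
The function $\nu$ in \eqref{front} satisfies $\|\nu\|_{H^{m-1}}\ls N_m$. There is a vector function $\mathbf a$ with $\|\mathbf a\|_{C^1}\ls1$ such that
\[
\|\ps^m\nu-\mathbf a\cdot\ps^{m+1}\gamma\|_{L^2}\ls N_m+\|Z_1^m\Theta\|_{\X'}.
\]
\end{lemma}

\begin{proof}
Let $f=\chi_{z_0/2}(\Theta-c)$. The function $\vt-f\circ\Phi^{-1}$ is constant on a fixed neighborhood of $\Gamma$, so its velocity $W$ has bounded derivatives of every order near $\Gamma$. Its contribution $\ell^{-2}i\gamma'\cdot W(\gamma)$ to $\nu$ has the required form. The remaining contribution is $\ell^{-2}\Psi'$, where
\[
\Psi(s)=\iint f(s+h,z)\,H\,\frac{\mathrm dh\diff z}{r},\qquad H=\frac{J(s+h,z)}{|\tilde\Delta|},\qquad\tilde\Delta=\frac{\Phi(s+h,z)-\gamma(s)}{h+iz}=\Delta(s+h,-h,z).
\]
The low $s$-derivatives of $f$ are $O(|z|)$. By Lemma~\ref{lem-Delta}(b) and the formula for $\Phi$, we have $\|H\|_{H^m(\T)}\ls N_m/|z|$. Every term in a derivative of $\Psi$ of order at most $m+1$ in which $f$ and $H$ each carry at most $m$ derivatives is therefore $O(N_m)$ in $L^2$. Indeed, if $H$ is low we use the Cauchy--Schwarz inequality in $z$, and if $f$ is low we use $\iint r^{-1}\diff h\diff z<\infty$. This proves the first claim, and leaves two terms in $\ps^{m+1}\Psi$.

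\textbf{1. Term $\ps^{m+1}f$.} Its integral against a smooth function $g(s)$ is
\[
\br{\ps^{m+1}f,JSg}=-\br{Z_1^m\Theta,\chi_{z_0/2}\,\ps(JSg)}.
\]
This is $O(\|Z_1^m\Theta\|_{\X'}\|g\|_{L^2})$ by Lemma~\ref{lem-S} and \eqref{mult}.

\textbf{2. Term $\ps^{m+1}H$.} Up to an error that is $O(N_m/|z|)$ in $L^2(\T)$,
\[
\ps^{m+1}H=\frac{\partial_h\big[\ps^mJ(s+h,z)\big]}{|\tilde\Delta|}-\frac{J(s+h,z)}{|\tilde\Delta|^3}\,\tilde\Delta\cdot\frac{\ps^{m+1}\Phi(s+h,z)-\ps^{m+1}\gamma(s)}{h+iz}.
\]
We integrate by parts in $h$ in the first term, whose full integrand is periodic. Up to $O(N_m)$ in $L^2(\T)$, the function $\ps^mJ$ is linear in $\nabla\ps^m\Phi$ with low coefficients. We are left with components of integrals of the two forms
\[
\Big(\iint a\,\frac{|z|}{r^2}\diff h\diff z\Big)\ps^{m+1}\gamma,\qquad\iint a\,\frac{|z|}{r^2}\,e^{ihD}D\phi_1(zD)\ps^m\gamma\diff h\diff z,
\]
where $\phi_1$ is $\phi$ or $\phi'$, and $a(s,h,z)$ is bounded in $C^2$ with respect to $s$. Integrals of the first form contribute to $\mathbf a$. In the second form we expand $a=\sum a_n(h,z)e^{ins}$, where $|a_n|\ls\br n^{-2}$. The $n$th term is $e^{ins}$ times a multiplier applied to $\ps^m\gamma$, whose symbol is bounded by a multiple of
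\[
\br n^{-2}\iint\frac{|z|}{r^2}\,|k\phi_1(kz)|\diff h\diff z\ls\br n^{-2}.
\]
The sum is $O(N_m)$ in $L^2$.
\end{proof}

We turn to the velocity $v$, beginning with the part generated by the background.

\begin{lemma}\label{lem-w}
We have $\|w\circ\Phi\|_{H^m_Z}\ls N_m$, and $\|Z^\alpha(w\circ\Phi)\|_{C^{1/2}}\ls1$ for $|\alpha|\le n_m+3$.
\end{lemma}

\begin{proof}
Let $\{f,g\}=\nabla^\perp f\cdot\nabla g$. A change of variables gives
\[
w\circ\Phi(x)=\int\frac{\{\Theta,\Phi\}(y)}{|\Phi(x)-\Phi(y)|}\diff y.
\]
To differentiate this formula, we write $Z_x=(Z_x+Z_y)-Z_y$, integrate by parts, and use the identity $(Z+\operatorname{div}Z)\{f,g\}=\{Zf,g\}+\{f,Zg\}$. No boundary terms arise, since $Z$ is tangent to $\Gamma_0$. Thus $Z^\alpha(w\circ\Phi)$ is a sum of terms
\begin{gather*}
\int K(x,y)\{Z^{\alpha'}\Theta,Z^{\alpha''}\Phi\}(y)\diff y,\\
K(x,y)=\big(\nabla^n|\cdot|^{-1}\big)\big(\Phi(x)-\Phi(y)\big)\big[g_1(x)-g_1(y),\dots,g_n(x)-g_n(y)\big],
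\end{gather*}
where $g_j=Z^{\alpha_j}\Phi$ and $|\alpha'|+|\alpha''|+\sum|\alpha_j|=|\alpha|$.

\textbf{1. The kernel.} Suppose that the $g_j$ are bounded in $C^2$. Then $|K|\ls|x-y|^{-1}$ and $|\nabla K|\ls|x-y|^{-2}$, so $K$ maps $L^4(B)$ to $C^{1/2}(B)$. By Taylor's formula, $\nabla_yK=K^\sharp(y,x-y)+O(|x-y|^{-1})$, where $K^\sharp(y,\cdot)$ is odd, homogeneous of degree $-2$, and bounded on the unit circle uniformly in $y$. Such kernels define bounded operators on $L^2$, by the method of rotations \cite{CZ}. Hence the transpose of $K$ maps $L^2(B)$ to $H^1(B)$. By duality, $\|K\operatorname{div}V\|_{L^2}\ls\|V\|_{L^2}$ for $V$ with compact support in $B$.

\textbf{2. The $L^2$ estimate.} If all the $g_j$ are low, we use $\{f,g\}=-\operatorname{div}(f\nabla^\perp g)=\operatorname{div}(g\nabla^\perp f)$, choosing the form in which $\nabla^\perp$ falls on a low factor, and apply Step 1. If some $g_j$ is not low, the bracket is bounded and $|K|\ls|g_j(x)-g_j(y)|\,|x-y|^{-2}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem-Delta}(c), the square of the $L^2$ norm of this term is bounded by a multiple of
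\[
\iint_{B\times B}\frac{|g_j(x)-g_j(y)|^2}{|x-y|^3}\diff x\diff y\ls N_m^2.
\]

\textbf{3. The H\"older estimate.} Consider $F$ on a strip $\tau/2<\pm z<\tau$, with $\tau\le z_0$, in the coordinates $(s,\log|z|)$. There $\|F\|_{C^{n_m}}\ls1$ and $\|F\|_{C^{m-3}}\ls\|F\|_{H^{m-1}}\ls\tau^{-3/2}$. Since $m-3-n_m\ge25$, interpolation gives $\|F\|_{C^{n_m+4}}\ls\tau^{-6/25}$. Outside $\Sigma$ we use the Sobolev embedding. As $6/25<1/4$, it follows that $\|\nabla Z^{\alpha'}\Theta\|_{L^4}\ls1$ for $|\alpha'|\le n_m+3$, and Step 1 applies.
\end{proof}

From now on $m\ge64$. Lemma~\ref{lem-nu} and \eqref{gammat}, applied at the orders $m-1$ and $m$, give
\begin{equation}\label{gt}
\|\nu\|_{H^{m-2}}+\|\gamma_t\|_{H^{m-3}}\ls1,\qquad\|\gamma_t+\mu L\gamma'\|_{H^{m-1}}\ls N_m.
\end{equation}
In the next lemma, the logarithms from the shear and from the dispersion of the front cancel the logarithm in the single layer potential.

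\begin{lemma}\label{lem-v}
The velocity in \eqref{bulk} can be written as $v=-\mu\chi_{z_0}\log|z|\,\ps+b$, where
\begin{equation}\label{best}
\|b\|_{\Pm}\ls N_m,\qquad\|Z^\alpha b\|_{C^{1/2}}\ls1\quad\text{for }|\alpha|\le n_m+3.
\end{equation}
On $\Sigma$ we have $b=\beta_1\ps+\beta_2z\pz$, with $\|Z^\alpha\beta_j\|_{C^{1/2}}\ls1$ for $|\alpha|\le n_m+2$.
\end{lemma}

\begin{proof}
We have
\[
b=(\nabla\Phi)^{-1}(Y+w\circ\Phi),\qquad Y=u_\Omega\circ\Phi+\mu\chi_{z_0}\log|z|\,\Phi_s-\Phi_t.
\]
By the Leibniz rule, \eqref{mult}, and Lemmas~\ref{lem-Delta}(c) and~\ref{lem-w}, it suffices to prove \eqref{best} for $Y$. All derivatives of $Y$ are bounded outside $\Sigma$, and on $\Sigma$ we have $u_\Omega\circ\Phi=S(\gamma')$.

\textbf{1. High derivatives.} By \eqref{kernel} and the definition of $q$,
\[
Y=\ell^{-1}q(D,z)\gamma'-\phi(zD)(\gamma_t+\mu L\gamma')+R,\qquad R=\int Q\,\gamma'(s+h)\frac{\mathrm dh}{r}.
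\]
The first two terms are $O(N_m)$ in $\Pm$ by Lemma~\ref{lem-kappa}, \eqref{poisson} and \eqref{gt}. For $|\alpha|\le m$, Lemma~\ref{lem-Delta} shows that each term in the integrand of $Z^\alpha R$ is $O(N_m/r)$ in $L^2(\T)$, with two exceptions. If $\ps^m$ falls on $\gamma'(s+h)$, we integrate by parts in $h$ and use $\partial_h(Q/r)=O(1/r)$. If all $m$ derivatives fall on one factor $\Delta$, we use Lemmas~\ref{lem-Delta}(b) and~\ref{lem-mult}(b). Hence $\|R\|_{\Pm}\ls N_m$.

\textbf{2. Low derivatives.} Here we write
\[
Y=\int\Big[\frac{\gamma'(s+h)}{|\Delta|}-\frac{\chi(h)\gamma'(s)}{\ell}\Big]\frac{\mathrm dh}{r}+\frac{\kappa(0,z)+2\log|z|}{\ell}\,\gamma'+\mu\log|z|\,(\Phi_s-\gamma')-\Phi_t.
\]
The bracket and its $Z$-derivatives of order at most $m-4$ are Lipschitz in $(h,z)$ and vanish at $r=0$. The function $\kappa(0,z)+2\log|z|$ is smooth, and $\Phi_s-\gamma'$ vanishes at $z=0$. For $|\alpha|\le n_m+3$, the function $Z^\alpha Y$ is therefore bounded and continuous, with gradient $O(\log(1/|z|))$. This completes the proof of \eqref{best}.

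\textbf{3. The normal component.} By \eqref{kin}, $(Y+w\circ\Phi)\cdot i\gamma'=0$ at $z=0$, so the component $v^z=b^z$ vanishes there. Incompressibility gives $J_t+\ps(Jv^s)+\pz(Jv^z)=0$ for $z\ne0$. With $\beta_1=b^s$ and $\beta_2=b^z/z$, we obtain
\[
J\beta_2(s,z)=-\int_0^1\big[J_t+\ps(J\beta_1)-\mu\log|z|\,J_s\big](s,\tau z)\diff\tau.
\]
Since $J_s=0$ at $z=0$, the integrand satisfies the required H\"older bounds. The average in $\tau$ commutes with $\ps$ and $z\pz$, and the result follows.
\end{proof}

\section{Energy estimate}\label{sec-energy}

We first construct the weight in \eqref{energy}.

\begin{lemma}\label{lem-G}
For each $M\ge1$ there are constants $c_1,C>0$ and a self-adjoint operator $G$ on $L^2(B)$, with $1\le G\le5$, that have the following property. Let $v$ be a vector field whose $C^1$ norm outside $\{|z|<z_0/2\}$ is at most $M$. Suppose that, on $\Sigma$,
\[
v=(\beta_1-\mu\log|z|)\ps+\beta_2z\pz,\qquad\|Z^\alpha\beta_j\|_{C^{1/2}}\le M\quad\text{for }|\alpha|\le7,
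\]
with a constant $\mu\in[M^{-1},M]$. Then every real Lipschitz function $f$ with compact support in $B$ satisfies
\[
\br{Gf,v\cdot\nabla f}\ge c_1\big(\|f\|_{\X'}^2+\|Gf\|_{\X'}^2\big)-C\|f\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Let $0<z_1<z_0/4$ be a number to be chosen. Define functions on $\T\times\R$ by
\[
f_\pm(s,\sigma)=V_\pm f(s,\sigma)=e^{\sigma/2}\chi_{z_1}(e^\sigma)f(s,\pm e^\sigma),
\]
so that $\sum_\pm\|f_\pm\|^2_{L^2}\le\|f\|_{L^2}^2$. Let $\zeta=(k,\xi)$ be the variable dual to $(s,\sigma)$ under the unitary Fourier transform, and let $\mathsf W$ be the multiplier with symbol
\[
\omega(k,\xi)=-\frac{k}{\br\zeta}\arctan\xi.
\]
This symbol is real and even, and $|\omega|\le\pi/2$. We set
\[
G=3+\sum_\pm V_\pm^*\mathsf WV_\pm,\qquad[f]^2=\sum_\pm\big\|\br k^{1/2}\br\xi^{-1}\hat f_\pm\big\|_{L^2}^2.
\]

\textbf{1. Duality.} If $g$ is supported in $\Sigma$, then $\|\br k^{-1/2}\br\xi\,\hat g_\pm\|_{L^2}\ls\|g\|_*$ and $\|(1-\chi_{z_1}^2)g\|_{L^2}\le\|g\|_*/z_1$. Since
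\[
\br{f,g}=\sum_\pm\br{f_\pm,g_\pm}+\br{f,(1-\chi_{z_1}^2)g},\qquad\br{Gf,g}=3\br{f,g}+\sum_\pm\br{\mathsf Wf_\pm,g_\pm},
\]
we have $\|f\|_{\X'}+\|Gf\|_{\X'}\le C(z_1)([f]+\|f\|_{L^2})$. It remains to prove that
\begin{equation}\label{pos}
\br{Gf,v\cdot\nabla f}\ge\frac\mu4[f]^2-C\|f\|_{L^2}^2.
\end{equation}
The field $v$ is tangent to $\Gamma_0$ and has bounded divergence, so $\br{f,v\cdot\nabla f}=O(\|f\|^2_{L^2})$. In addition,
\[
V_\pm(v\cdot\nabla f)=(-\mu\sigma\ps+\beta_1\ps+\beta_2\partial_\sigma)f_\pm
\]
up to a term that is $O(M\|f\|_{L^2})$ in $L^2$.

\textbf{2. The shear.} The operator $-\sigma\ps$ acts as $k\partial_\xi$ on Fourier transforms. Since $k^2/\br\zeta\ge|k|-\br\xi$, we have
\[
-k\partial_\xi\omega=\frac{k^2}{\br\zeta\br\xi^2}-\frac{k^2\xi\arctan\xi}{\br\zeta^3}\ge\frac{\br k}{\br\xi^2}-4.
\]
The functions $f_\pm$ and their gradients decay exponentially, so we may integrate by parts in $\xi$. This gives
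\[
\sum_\pm\br{\mathsf Wf_\pm,-\mu\sigma\ps f_\pm}\ge\frac\mu2[f]^2-2\mu\|f\|^2_{L^2}.
\]

\textbf{3. The remaining transport terms.} On the support of $f_\pm$, write $\beta_j=\beta_j^0+\tilde\beta_j$, where $\beta_j^0(s)=\beta_j(s,0)$ and $\tilde\beta_j=\chi_{2z_1}(\beta_j-\beta_j^0)$. For $|\alpha|\le7$, the H\"older function $Z^\alpha(\beta_j-\beta_j^0)$ vanishes at $z=0$. When $Z^\alpha$ contains $z\pz$, this holds because $z\pz g$ cannot have a nonzero limit if $g$ is bounded. These derivatives are therefore $O(Me^{\sigma/2})$, and
\begin{equation}\label{small}
\|\tilde\beta_j\|_{H^7(\T\times\R)}\le CMz_1^{1/2},
\end{equation}
with $C$ independent of $z_1$.

If $a$ is a real coefficient and $\partial$ is $\ps$ or $\partial_\sigma$, then
\[
2\br{\mathsf Wf_\pm,a\partial f_\pm}=\br{[\mathsf W,a]\partial f_\pm,f_\pm}-\br{(\partial a)\mathsf Wf_\pm,f_\pm}.
\]
The last term is $O(M\|f\|^2_{L^2})$ for our coefficients. The Fourier kernel of the first term is bounded by a multiple of $|\hat a(\zeta-\zeta')|\,|\omega(\zeta)-\omega(\zeta')|\,|\zeta'|$. Let $\Lambda(\zeta)=1+\br k\br\xi^{-2}$. Then $|\partial_k\omega|\ls\br\zeta^{-1}$ and $|\partial_\xi\omega|\ls\br\zeta^{-1}\Lambda(\zeta)$. The mean value theorem and Peetre's inequality give
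\[
|\omega(\zeta)-\omega(\zeta')|\,|\zeta'|\ls\begin{cases}\br{k-k'}^2&\text{if }\xi=\xi',\\ \br{\zeta-\zeta'}^5\Lambda(\zeta)^{1/2}\Lambda(\zeta')^{1/2}&\text{in general}.\end{cases}
\]
The first bound applies to $a=\beta_j^0$, which does not depend on $\sigma$. By Young's inequality, its contribution is $O(M\|f\|_{L^2}^2)$. For $a=\tilde\beta_j$, we use the second bound, the inequality $\|\br\zeta^5\hat a\|_{L^1}\ls\|a\|_{H^7}$, and \eqref{small}. The contribution is at most $CMz_1^{1/2}([f]^2+\|f\|_{L^2}^2)$. Choosing $z_1$ small in terms of $M$, we obtain \eqref{pos}.
\end{proof}

We call a regular solution \emph{separated} if $\vt=c$ in a space-time neighborhood of the front. Its background is then smooth in $x$. The point of the next estimate is that it does not depend on the size of this neighborhood.

\begin{proposition}\label{apriori}
There is a time $T>0$, depending only on $\Gamma_0$, $B$, $c$ and a bound for $\|F(0)\|_{W^{64}_Z}$, with the following property. Every separated solution with initial front $\Gamma_0$ on an interval $[0,T']\subset[0,T]$ satisfies \eqref{close}, has support in $B$, and obeys
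\[
\sup_{t\in[0,T']}\big(M_m+N_m+\|\gamma_t\|_{H^{m-3}}\big)\le C_m\qquad\text{for all }m\ge64.
\]
The constant $C_m$ depends only on $m$, $\Gamma_0$, $B$, $c$ and a bound for $\|F(0)\|_{W^m_Z}$.
\end{proposition}

\begin{proof}
Suppose first that, on some time interval, \eqref{close} holds, the support lies in $B$, and $M_m\le M$. By Lemma~\ref{lem-v}, we can apply Lemma~\ref{lem-G} throughout this interval with one time-independent operator $G$. We define $E_m$ by \eqref{energy}. Then $1+E_m$ is comparable to $N_m^2$, with constants that do not depend on $M$.

\textbf{1. Commutators.} For $|\alpha|\le m$, let $g_\alpha=(\partial_t+v\cdot\nabla)Z^\alpha\Theta$. We claim that
\begin{equation}\label{galpha}
\|g_\alpha\|_\X\ls N_m.
\end{equation}
Outside $\Sigma$, the $\X$ norm controls the $L^2$ norm. There $v$ and $\Theta$ are $O(N_m)$ in $H^m$, and the claim follows from the Leibniz rule. On $\Sigma$, equation \eqref{bulk} is
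\[
\Theta_t+(\beta_1-\mu\log|z|)Z_1\Theta+\beta_2Z_2\Theta=0.
\]
We have $Z_1\log|z|=0$ and $Z_2\log|z|=1$, and $\mu$ depends only on $t$. The logarithmic term therefore contributes $O(N_m)$ to $g_\alpha$ in $L^2$. The other terms are multiples of $Z^{\alpha'}\beta_j\,Z^{\alpha''}Z_j\Theta$, with $|\alpha'|\ge1$ and $|\alpha'|+|\alpha''|\le m$. They are $O(N_m)$ in $L^2$ if $|\alpha'|\le m/2$. Otherwise, we write them as
\[
(Z^{\alpha'}b^s)(Z^{\alpha''}Z_1\Theta)\qquad\text{or}\qquad(zZ^{\alpha'}\beta_2)(z^{-1}Z^{\alpha''}Z_2\Theta).
\]
The function $zZ^{\alpha'}\beta_2$ is a linear combination of $Z$-derivatives of $b^z$ of order at most $m$. The first factors are thus $O(N_m)$ in $\X$ by \eqref{best}. The second factors are bounded in $W^2_Z$ by a multiple of $\|F\|_{W^{n_m}_Z}$, and \eqref{mult} proves \eqref{galpha}.

\textbf{2. The weighted energy.} Let $\mathcal K^2=\sum_{|\alpha|\le m}(\|Z^\alpha\Theta\|_{\X'}^2+\|GZ^\alpha\Theta\|_{\X'}^2)$. By Lemma~\ref{lem-G} and \eqref{galpha},
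\[
\frac{\mathrm d}{\mathrm dt}\sum_{|\alpha|\le m}\br{GZ^\alpha\Theta,Z^\alpha\Theta}\le-2c_1\mathcal K^2+CN_m(N_m+\mathcal K).
\]
By \eqref{frontE}, \eqref{matrix}, \eqref{gt} and Lemma~\ref{lem-nu},
\[
\frac{\mathrm d}{\mathrm dt}\big(\|\gamma\|^2_{L^2}+\|\ps^m\gamma\|^2_{L^2}\big)\le CN_m(N_m+\mathcal K).
\]
Adding these inequalities and absorbing the terms linear in $\mathcal K$, we get
\begin{equation}\label{dE}
\frac{\mathrm d}{\mathrm dt}E_m\le C(M)(1+E_m).
\end{equation}

\textbf{3. The pointwise norm.} The function $F$ satisfies $F_t+v\cdot\nabla F+\rho^{-1}(v\cdot\nabla\rho)F=0$, and the last coefficient equals $\beta_2$ on $\Sigma$. For $|\alpha|\le n\le n_m+1$, the commutation in Step 1 and the H\"older bounds in Lemma~\ref{lem-v} give $|(\partial_t+v\cdot\nabla)Z^\alpha F|\ls\|F\|_{W^n_Z}$. Characteristics that start off $\Gamma_0$ do not reach it, since
\begin{equation}\label{gap}
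|v\cdot\nabla\rho|\ls|\rho|.
\end{equation}
Integrating along them, we obtain
\begin{equation}\label{dF}
\|F(t)\|_{W^n_Z}\le e^{C(M)t}\|F(0)\|_{W^n_Z}\qquad\text{for }n\le n_m+1.
\end{equation}

\textbf{4. Conclusion.} Take $m=64$, and let $M$ be a large multiple of $M_{64}(0)+N_{64}(0)$. Since $M_m\le N_m+\|F\|_{W_Z^{n_m}}$, estimates \eqref{dE} and \eqref{dF} improve the bound $M_{64}\le M$ to $M_{64}\le M/2$ for $t\le T(M)$. The norm $\|\gamma_t\|_{H^3}$ and the velocity outside $\Sigma$ are bounded by $C(M)$. After decreasing $T$, the condition \eqref{close} and the condition on the support therefore hold strictly. A continuity argument proves the result for $m=64$.

If $M_m$ and $N_m$ are bounded on $[0,T']$, then \eqref{dF} bounds $M_{m+1}$, because $n_{m+1}\le n_m+1$. Estimate \eqref{dE} at order $m+1$ then bounds $N_{m+1}$ on the same interval. The result follows by induction and \eqref{gt}.
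\end{proof}

\section{Well-posedness}\label{sec-wp}

We now prove Theorem~\ref{lwp}. We construct separated solutions, pass to general data by compactness, and then estimate the difference of two solutions.

\medskip\noindent\textbf{1. Separated data.}
Suppose that $\vt_0\in C_c^\infty$ equals $c$ near $\Gamma_0$. Replace the kernel of $I$ by $K_\epsilon=(|x|^2+\epsilon^2)^{-1/2}$. The equation for the particle trajectories,
\[
X_t(x)=\int\nabla^\perp K_\epsilon\big(X(x)-X(y)\big)\theta_0(y)\diff y,
\]
is an ODE with a globally Lipschitz right-hand side for the bounded continuous function $X-\mathrm{id}$. It defines a global flow of smooth, area-preserving diffeomorphisms, which transports $\Omega_0$ and $\vt_0$. In a constant-speed parametrization, the front satisfies the equation of Lemma~\ref{lem-front} with $\nu=\ell^{-2}i\gamma'\cdot w_\epsilon(\gamma)$, where $w_\epsilon=K_\epsilon*\nabla^\perp\vt$.

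Let $d$ be the distance from the front to the support of $\nabla\vt$. All derivatives of $w_\epsilon$ near the front, and of the patch velocity on the support of $\nabla\vt$, are bounded in terms of $d^{-1}$, $\ell$ and $\|\nabla\vt\|_{L^1}$. Moreover, $\|w_\epsilon\|_{H^m}\le2\pi\|\vt\|_{H^m}$, since $K_\epsilon$ has Fourier transform $2\pi e^{-\epsilon|\xi|}/|\xi|$. Lemma~\ref{lem-front} and the usual energy estimate for a transport equation give
\[
\frac{\mathrm d}{\mathrm dt}\big(\|\gamma\|_{H^m}^2+\|\vt\|^2_{H^m}\big)\le C\big(1+\|\gamma\|_{H^m}^2+\|\vt\|^2_{H^m}\big),
\]
where we use the norm $(\|\gamma\|_{L^2}^2+\|\ps^m\gamma\|_{L^2}^2)^{1/2}$ on $H^m(\T)$. The constant is independent of $\epsilon$. It depends on the $H^{m-1}$ norms, the chord-arc constant, $d^{-1}$, and the conserved area of the support. The same quantities bound $\|\gamma_t\|_{C^1}$ and the velocity on the support of $\nabla\vt$. They therefore bound the rates of change of $d$ and of the chord-arc constant.

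As in Proposition~\ref{apriori}, we obtain bounds of all orders on an interval that is independent of $\epsilon$. Its length is determined by the initial $H^{64}$ norms, chord-arc constant, distance $d$, and area of the support. By the Arzel\`a--Ascoli theorem, a subsequence converges as $\epsilon\to0$. Both $\theta$ and $u$ converge in $L^2$, uniformly in time, so the limit solves \eqref{sqg}. The terms in the front equation and in \eqref{lambda} converge uniformly, and hence in every $C^n$ by interpolation. Thus $\gamma$ is $C^1$ in time with values in $C^\infty$, and the limit is a separated solution.

This solution extends up to the time $T$ of Proposition~\ref{apriori}. Indeed, before that time \eqref{gap} keeps the support of $\nabla\Theta$ a positive distance from $\Gamma_0$. The bounds of the proposition then control $\|\vt\|_{H^{64}}$ and the other quantities above, so the construction can be repeated with a fixed time step.

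\medskip\noindent\textbf{2. General data.}
For admissible data and large $n$, let
\[
\vt_0^n=c+(1-\chi_{1/n})(\vt_0-c).
\]
These data are separated, and the functions $F_0^n=(1-\chi_{1/n})F_0$ are bounded in every $W^m_Z$, uniformly in $n$. The corresponding solutions exist on a common interval $[0,T]$ and satisfy the bounds of Proposition~\ref{apriori}. Since $\Theta^n_s=O(|z|)$, equation \eqref{bulk} shows that the $\Theta^n$ are uniformly Lipschitz in $(x,t)$.

Along a subsequence, $\gamma^n$ converges in $C([0,T];C^\infty)$ and $\vt^n$ converges in $C([0,T];C^{1/2})$. In particular, $w^n$ converges uniformly. As in Step 1, the limit solves \eqref{sqg} and $\gamma\in C^1([0,T];C^\infty)$. The bounds for $F$ pass to the limit, so the solution is regular.

\medskip\noindent\textbf{3. Setup for the stability estimate.}
Consider two regular solutions. In the rest of this section, constants may depend on the quantities listed after \eqref{stab}. Since $\D$ is bounded and continuous, it suffices to prove \eqref{stab} on time intervals where $\D$ is small. We divide such an interval into short pieces of a fixed length. On each piece we take the initial position of the first front as $\Gamma_0$, so that \eqref{close} holds, and we choose $B$ to contain both supports.

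Let $\gamma$, $\Phi$, $v$ and $G$ be associated with the first solution. Both fronts have bounded derivatives and chord-arc constants, so for small $\D$ the second front is a graph
\[
\tilde\gamma(s,t)=\Phi(s,\eta(s,t),t),
\]
with $\eta$ bounded in $H^{50}$. Let
\[
f=(\vt^2-\vt^1)\circ\Phi,\qquad\tilde\Theta=\vt^2\circ\Phi,\qquad\ve=\|\eta\|_{C^4}.
\]
The function $f$ is Lipschitz in $(x,t)$, and $\D$ is comparable to $\|\eta\|_{L^2}+\|f\|_{L^2}$. Interpolation gives $\ve\ls\D^{9/10}$, so that
\begin{equation}\label{quad}
\ve^{3/2}\log(1/\ve)\ls\D.
\end{equation}

\medskip\noindent\textbf{4. The equation for $\eta$.}
We subtract the conditions \eqref{kin} for $\tilde\gamma$ and $\gamma$. We write $\equiv$ for equality up to terms $a\eta_s$, with $a$ bounded in $C^1$, and terms that are $O(\D)$ in $L^2$. We have $\tilde\gamma=\gamma+g+O(\ve^2)$ in $C^3$, where $g=i\eta\gamma'$. Since $\tilde\gamma_t=\Phi_t+\eta_t\Phi_z$,
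\[
\tilde\gamma_t\cdot i\tilde\gamma'-\gamma_t\cdot i\gamma'\equiv J(s,\eta)\,\eta_t.
\]

The map $A_0$ is smooth from a neighborhood of $\gamma$ in $C^2$ to $C^0$, so
\[
A_0(\tilde\gamma)-A_0(\gamma)=\int\frac{\delta_hg'}{|\delta_h\gamma|}\diff h-\int\delta_h\gamma'\,\frac{\delta_h\gamma\cdot\delta_hg}{|\delta_h\gamma|^3}\diff h+O(\ve^2).
\]
As $g$ is normal to the curve, $|\delta_h\gamma\cdot\delta_hg|\ls h^2(|\eta(s)|+|\eta(s+h)|)$, and the second integral is $O(\D)$ in $L^2$. In the first integral,
\[
\delta_hg'\cdot i\gamma'(s)=\eta_s(s+h)\,\gamma'(s+h)\cdot\gamma'(s)-\ell^2\eta_s(s)+\eta(s+h)\,\gamma''(s+h)\cdot\gamma'(s),
\]
and the last coefficient is $O(h)$. The kernels $\gamma'(s+h)\cdot\gamma'(s)/|\delta_h\gamma|$ and $\ell^2/|\delta_h\gamma|$ differ from $\ell\chi(h)/|h|$ by functions that are Lipschitz in $h$ and smooth in $s$. After an integration by parts in $h$, we find that
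\[
A_0(\tilde\gamma)\cdot i\tilde\gamma'-A_0(\gamma)\cdot i\gamma'\equiv\ell^2\M_0\eta_s.
\]

Next, let $\Psi(s,z)=I\vt^2(\Phi(s,z+\eta(s)))$. In these coordinates $\ps$ is tangent to the second front. Lemma~\ref{lem-w}, applied at a fixed time with that front as the reference curve, shows that $\Psi_z$ and $\Psi_{sz}$ are bounded in $C^{1/2}$. Hence
\[
\ps\big(I\vt^2\circ\tilde\gamma-I\vt^2\circ\gamma\big)=\int_{-\eta}^0\Psi_{sz}\diff z+\eta_s\Psi_z(s,-\eta)=\eta_s\Psi_z(s,0)+O(|\eta|+\ve^{3/2})\equiv0.
\]

The remaining term is $\ps[I(\vt^2-\vt^1)\circ\gamma]$. Its integral against a smooth function $g_1(s)$ is
\[
-\br{f,\chi_{z_0/2}JS(g_1')}+O(\|f\|_{L^2}\|g_1\|_{L^2}).
\]
By Lemma~\ref{lem-S}, its $L^2$ norm is $O(\|f\|_{\X'})$. We divide by $J(s,\eta)=\ell^2+O(\ve)$ and conclude that $\eta_t-\M_0\eta_s-a\eta_s$ is $O(\D+\|f\|_{\X'})$ in $L^2$. Since $\M_0\ps$ is skew-adjoint,
\begin{equation}\label{deta}
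\frac{\mathrm d}{\mathrm dt}\|\eta\|_{L^2}^2\ls\D\,(\D+\|f\|_{\X'}).
\end{equation}

\medskip\noindent\textbf{5. The equation for $f$.}
We have $f_t+v\cdot\nabla f=-[(u^2-u^1)\cdot\nabla\vt^2]\circ\Phi$, and we claim that
\begin{equation}\label{df}
\|f_t+v\cdot\nabla f\|_\X\ls\D.
\end{equation}
The difference $w^2-w^1$ is $O(\D)$ in $L^2$, and so is the difference of the patch velocities outside $\Phi(\Sigma)$. On $\Sigma$, it remains to estimate $J^{-1}(\Xi_s\tilde\Theta_z-\Xi_z\tilde\Theta_s)$, where $\Xi=I(\one_{\Omega^2}-\one_{\Omega^1})\circ\Phi$. We may assume that $\ve>0$. Explicitly,
\[
\Xi(s,z)=\int\!\!\int_0^{\eta(s+h)}K\diff z'\diff h,\qquad K(s,h,z,z')=\frac{J(s+h,z')}{|\Phi(s,z)-\Phi(s+h,z')|}.
\]
If $r'=|h+i(z-z')|$, then $K$ and $\ps K$ are $O(1/r')$, and each derivative in $z$ or $z'$ costs a further factor $1/r'$.

The function $\tilde\Theta(s,z+\eta(s))$ is constant on $z=0$, and the conormal derivatives of its gradient are bounded. It follows that $|\tilde\Theta_z|\ls1$ and $|\tilde\Theta_s|\ls|z|+\ve$. It also follows that $(1-\chi_{2\ve})\tilde\Theta_z$ is bounded in $W_Z^2$, because $\eta_s/(z-\eta)$ and $z/(z-\eta)$ are bounded in $W^1_Z$ on $\{|z|\ge2\ve\}$.

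For $|z|\ge2\ve$, we replace $K$ by its value at $z'=0$ and obtain
\[
|\ps(\Xi-\ell^2S\eta)|+|z\pz(\Xi-\ell^2S\eta)|\ls\ve^2/|z|.
\]
The $L^2$ norm of this error over $\{|z|\ge2\ve\}$ is $O(\ve^{3/2})$. The main term
\[
(1-\chi_{2\ve})\,\ell^2J^{-1}\big(\tilde\Theta_z\,\ps S\eta-z^{-1}\tilde\Theta_s\,z\pz S\eta\big)
\]
is $O(\|\eta\|_{L^2})$ in $\X$, by Lemma~\ref{lem-S} and \eqref{mult}.

For $|z|\le4\ve$, we have $|\tilde\Theta_s|\ls\ve$, while $\|\Xi_z\|_{L^2}\ls\|\one_{\Omega^2}-\one_{\Omega^1}\|_{L^2}\ls\ve^{1/2}$. Differentiating the formula for $\Xi$ gives
\[
|\Xi_s|\ls\ve\log\frac1{|z-\eta(s)|}+\ve\log\frac1\ve.
\]
This layer therefore contributes $O(\ve^{3/2}\log(1/\ve))$ in $L^2$. With \eqref{quad}, we obtain \eqref{df}.

\medskip\noindent\textbf{6. Conclusion.}
By Lemma~\ref{lem-G}, \eqref{deta} and \eqref{df},
\[
\frac{\mathrm d}{\mathrm dt}\big(\|\eta\|_{L^2}^2+\br{Gf,f}\big)\le-2c_1\big(\|f\|^2_{\X'}+\|Gf\|_{\X'}^2\big)+C\D\big(\D+\|f\|_{\X'}+\|Gf\|_{\X'}\big)\le C'\D^2.
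\]
Gr\"onwall's inequality proves \eqref{stab}, and in particular uniqueness. This completes the proof of Theorem~\ref{lwp}. \qed

\section{Necessity of constant traces}\label{sec-nec}

Finally, we prove Theorem~\ref{nec}. Let $\theta$ be a front solution with jump $[\theta]=\theta^--\theta^+$. In this section we use the coordinates $\Phi(s,z,t)=\gamma+z\n$, with Jacobian $J$. We set $\Theta=\theta\circ\Phi$ and $\Psi=I\theta\circ\Phi$, and constants depend on the solution. For a test function $\varphi$ supported where $|z|$ is small and $0<t<T$, the weak formulation is
\begin{equation}\label{weak}
\iiint\Theta\,\big[J\varphi_t+(\Psi_s-\Phi_t\cdot i\Phi_s)\varphi_z-(\Psi_z-\Phi_t\cdot i\Phi_z)\varphi_s\big]\diff s\diff z\diff t=0.
\end{equation}
Here $\Phi_t\cdot i\Phi_s=\gamma_t\cdot i\gamma'+O(|z|)$.

\medskip\noindent\textbf{1. The stream function near the front.}
Uniformly in $s$ and $t$, we have
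\begin{gather}
|\Psi_s|\ls1,\qquad|\Psi_s(s,z)-\Psi_s(s,0)|\ls|z|\log(1/|z|),\label{n1}\\
\frac1\ve\iint_{|z|<2\ve}|\Psi_z|^2\diff s\diff z\ls\log^2(1/\ve),\label{n2}\\
\Psi(s,z)-\Psi(s,0)=\big(-2[\theta]+o(1)\big)\,z\log(1/|z|)\qquad\text{as }z\to0.\label{n3}
\end{gather}

For \eqref{n1}, the part of $\theta$ supported away from the front generates a smooth potential. The remaining part of $\Psi$ is an integral of $\Theta(s+h,z')K(s,h,z,z')$, with a cutoff in $z'$ and with $K$ as in Section~\ref{sec-wp}. We differentiate in $s$ at fixed $h$ and use the boundedness of $\Theta_s$. The kernels $K$ and $\ps K$ are $O(1/r')$ and their $z$-derivatives are $O(1/r'^2)$, which gives the log-Lipschitz bound.

For \eqref{n2}, the $L^p$ bound for the Riesz transforms gives $\|\nabla I\theta\|_{L^p}\ls p$ for $p\ge2$. By H\"older's inequality, the left-hand side of \eqref{n2} is $O(p^2\ve^{-2/p})$, and we take $p=\log(1/\ve)$.

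For \eqref{n3}, Taylor expansion of the kernel at $x=\gamma(s,t)$ gives
\[
\Psi(s,z)-\Psi(s,0)=z\int_{|y-x|>2|z|}\theta(y)\,\frac{\n\cdot(y-x)}{|y-x|^3}\diff y+O(|z|).
\]
We use polar coordinates about $x$. By the uniform continuity of $\theta$ on each side of the front, the angular integral tends uniformly to $2(\theta^+-\theta^-)$ as the radius tends to zero. This proves \eqref{n3}.

\medskip\noindent\textbf{2. The kinematic condition.}
Let $\zeta(s,t)$ be a test function supported in the open set $\mathcal O=\{[\theta]\ne0,\ 0<t<T\}$. We take $\varphi=\zeta\chi_\ve(z)$ in \eqref{weak} and let $\ve\to0$. By \eqref{n1} and \eqref{n2}, only the term with $\varphi_z$ survives, and
\[
\iint[\theta]\big(\Psi_s(s,0,t)-\gamma_t\cdot i\gamma'\big)\zeta\diff s\diff t=0.
\]
Hence $\Psi_s(s,0,t)=\gamma_t\cdot i\gamma'$ almost everywhere in $\mathcal O$.

\medskip\noindent\textbf{3. The next order.}
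Now take $\varphi=\zeta(s,t)\omega(z/\ve)$, where $\omega\in C_c^\infty$ is supported in $\{1<\pm y<2\}$ and has integral one. Let
\[
P^\ve(s,y,t)=\frac{\Psi(s,\ve y,t)-\Psi(s,0,t)}{\ve\log(1/\ve)}.
\]
Dividing \eqref{weak} by $\ve\log(1/\ve)$ and using Step 2, we get
\[
\iiint\Theta(s,\ve y,t)\big(P^\ve_s\,\zeta\omega'-P^\ve_y\,\zeta_s\omega\big)\diff s\diff y\diff t=O\Big(\frac1{\log(1/\ve)}\Big).
\]
By \eqref{n3}, $P^\ve$ converges uniformly to $-2[\theta]y$ on the support of $\omega$. By \eqref{n1} and \eqref{n2}, its derivatives in $s$ and $y$ are bounded in $L^2$, so they converge weakly. In addition, $\Theta(s,\ve y,t)$ converges uniformly to $\theta^\pm(s,t)$. Since $\int y\omega'\diff y=-1$, the limit is
\[
\iint\theta^\pm\,\ps\big([\theta]\zeta\big)\diff s\diff t=0.
\]
The traces are Lipschitz in $s$, so $[\theta]\,\ps\theta^\pm=0$, and therefore $\ps\theta^\pm=0$, almost everywhere in $\mathcal O$.

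By continuity in $t$, both traces $\theta^\pm(\cdot,0)$ are locally constant on the nonempty open set $\{s:[\theta](s,0)\ne0\}$. On each component of this set the jump is a nonzero constant, so the component is also closed. It is therefore all of $\T$, which proves Theorem~\ref{nec}. \qed

\end{document}
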